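\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\tb}[1]{\textnormal{\texttt{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\Vac}{\mathrm{Vac}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Dimension-Free Simulation of Quantum Control\\ Beyond the Unitary Case}
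\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many ordinary calls to an unknown quantum channel are needed to replace coherent control of that channel. Our first theorem concerns a stronger resource, namely access to the environment. An algorithm without quantum input that makes $q$ adaptive calls to a random Stinespring isometry of a channel of Kraus rank at most $r$ can be simulated, to error $\eps$, with $\tilde O((qr/\eps)^4)$ calls to the channel, in every dimension. The dilation conjecture of Tang, Wright and Zhandry, recently refuted in general, therefore holds in approximate form and with polynomial overhead when the Kraus rank is polynomial. On such channels the quantum switch gives no superpolynomial speedup for any decision problem. Our second theorem removes the quantum case statement with polynomial overhead for channels of arbitrary Kraus rank, and also for programs with quantum input. It applies to every program that works for all implementations of nearly maximal coherence, and in this sense answers a question of Barsse, P\'echoux and Perdrix in the negative. For every fixed bound $r\geq2$ on the Kraus rank we also find two tight costs: $\Theta(q^2)$ for replacing $q$ controlled calls, and $\Theta(d)$ for simulating the switch on an unknown $d$-dimensional input.
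\end{abstract}

\section{Introduction}

\subsection{Context and Motivations}

A program can use a qubit to control \emph{whether} a subroutine is run, or \emph{in which order} several subroutines are run. The first possibility is the quantum case statement, \tb{qcase}. The standard example of the second is the quantum switch~\cite{switch}. On unitary subroutines neither saves many calls. The switch can be simulated with one extra call~\cite{switch}, and controlled calls can be replaced by the same number of ordinary ones, up to a random global phase~\cite{TW}.

The interest therefore lies in subroutines that measure or discard data. Barsse, P\'echoux and Perdrix~\cite{BPP} gave a fully abstract semantics to a language in which \tb{qcase} applies to such subroutines. They conclude by recalling that, on non-unitary channels, the switch is exponentially separated from classically ordered circuits~\cite{Kri,Bav}, and they ask whether \tb{qcase} has comparable power. The separation for the switch has since become much stronger: it survives constant error~\cite{Goldin,Li} and holds for a decision problem~\cite{Li}.

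Both forms of control are hard to imitate for the same reason. Each call leaks information to an environment, and the leaked systems can reveal which branch of a superposition was taken. A circuit that received these systems, that is, one that could call a Stinespring isometry of the channel, would not face this problem. Tang, Wright and Zhandry conjectured that calls to such an isometry can be simulated by calls to the channel~\cite{TWZ}. This is true for parallel calls~\cite{Gir,Yos}. For adaptive calls, the simulation of~\cite{Yos} has an overhead polynomial in the dimension, hence exponential in the number of qubits, and Goldin proved that an exponential overhead is sometimes necessary~\cite{Goldin}.

These results leave open what causes the exponential gaps. In particular, they do not say whether a subroutine that leaks a single qubit per call can already produce one.

\subsection{Contributions}

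We prove two simulation theorems whose costs do not depend on the dimension, and two lower bounds.
\begin{itemize}
\item Simulation of the environment (Theorem~\ref{thm:dilation}). For a program without quantum input, $q$ adaptive calls to a random dilation of a channel of Kraus rank at most $r$ can be replaced by $\tilde O((qr/\eps)^4)$ calls to the channel. Goldin's separation shows that a polynomial dependence on $r$ is necessary. It follows that an exponential speedup for a decision problem, whether obtained from a dilation or from quantum control of causal order, requires exponential Kraus rank (Corollary~\ref{cor:order}).
\item Elimination of \tb{qcase} (Theorem~\ref{thm:qcase}). For every channel, $q$ coherently controlled calls can be replaced by $\poly(q,1/\eps,1/\delta)$ ordinary calls, in any context. The simulated implementation is within $\delta$ of being maximally coherent. Some such freedom in the implementation is necessary (Section~\ref{sec:design}).
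\item Optimality (Theorem~\ref{thm:quadratic}). For channels of bounded Kraus rank, at constant error, eliminating \tb{qcase} costs $O(q^2)$ calls if any minimal implementation is acceptable. Already at Kraus rank two, $\Omega(q^2)$ calls are needed.
\item The switch on an unknown input (Theorem~\ref{thm:switch}). At Kraus rank two, simulating the switch in diamond distance costs $\Theta(d)$ calls. This settles the dimension scaling left open in~\cite{Li}. It also shows that the first theorem cannot be extended to single-copy quantum inputs, and that \tb{qcase} cannot express the switch efficiently (Corollary~\ref{cor:express}).
\end{itemize}

\subsection{Overview}

Two dilations of a channel differ by a unitary on the environment, which we call a \emph{frame}. The parallel construction of~\cite{Gir,Yos} gives all the calls of one batch a common random frame, but different batches get unrelated frames. We include copies of a \emph{probe} state in each batch. Comparing their outputs lets us rotate each new frame onto the first. The comparison takes place in dimension $2r^2$, however large the channel is.

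A probe only fixes the frame on the directions of the environment that it excites. The program may reach other directions through inputs that are exponentially hard to guess. We therefore use the states visited by the program itself as probes. We run it in several rounds, and each round is calibrated on states saved from earlier, possibly inaccurate, rounds. If the probes cover the directions visited in a round, that round is accurate. If not, the determinant of a certain $r\times r$ matrix doubles, which can happen only $\tilde O(r)$ times.

For \tb{qcase}, we must hide from the environment whether a call took place. We conceal the real input at a random position among many dummy inputs and then erase the position. The erasure uses copies of one vector on which the Choi state has large weight. If there is no such vector, the Kraus rank is large. A typical implementation then has almost no coherence, and the control qubit may simply be measured.

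\subsection{Related Work}

Coherent control of channels is described by vacuum extensions and transformation matrices~\cite{CK,Abb}. Removal of control was known for unitaries~\cite{TW} and isometries~\cite{Goldin}, that is, for Kraus rank one. Quantum control of order can be simulated with quadratic overhead on unitaries~\cite{MB}. On general channels, no finite number of calls simulates the switch exactly~\cite{Cheng,Li}, and the same holds for adaptive calls to a random dilation~\cite{dT}. Access to the \emph{inverse} of a dilation unitary is a stronger resource~\cite{Ari}, which we do not consider.

Our proofs borrow several ideas. Forming superpositions of unknown states up to a shared random phase, and keeping a counter in place of that phase, come from~\cite{GZ,TW,TWZ}. Tomography through random purification is from~\cite{PSTW}. The determinant potential is familiar from linear bandits~\cite{APS}. Hiding one system among dummies underlies the convex-split lemma~\cite{ADJ} and error mitigation by superposed gates~\cite{MR}. Averaging swaps to access the spectrum of a state goes back to~\cite{LMR}. The lower bounds use the hybrid argument~\cite{BBBV}, expected query weights~\cite{BY} and a quantum union bound~\cite{Gao}.

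Section~\ref{sec:model} fixes the model. Sections~\ref{sec:dilation} and~\ref{sec:qcase} prove the simulation theorems, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:design} discusses the hypotheses and Section~\ref{sec:ccl} concludes.

\section{Programs with Black Boxes}\label{sec:model}

All spaces are finite-dimensional. We write $[\psi]=\ket\psi\bra\psi$ and $\dist(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, and we omit identity factors. For unit vectors, $\dist([\psi],[\phi])\leq\|\psi-\phi\|$.

\subsection{Channels and Implementations}

A \emph{box} is an unknown channel $\C$ from $A$ to $B$. A \emph{dilation} of $\C$ is an isometry $V:A\to B\otimes E$ with $\C(\rho)=\Tr_E V\rho V^\dag$. The least possible $\dim E$ is the \emph{Kraus rank}, and a dilation attaining it is \emph{minimal}. The dilations with a given environment $E$ are the maps $WV$ with $W$ unitary on $E$.

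Let $\Omega\in A\otimes A$ be the normalized maximally entangled vector. The \emph{Choi state} $J$ is obtained by applying $\C$ to half of $[\Omega]$. Its rank is the Kraus rank, and $\lambda(\C)$ denotes its largest eigenvalue.

To be controlled, a box must also accept an empty input $\vac$, which spans a one-dimensional space $\Vac$. As in~\cite{BPP}, it is then described by a pair $(\C,F)$, acting from $A\oplus\Vac$ to $B\oplus\Vac$ as
\[
\tilde\C^F\begin{bmatrix}\rho&v\\v^\dag&s\end{bmatrix}
=\begin{bmatrix}\C(\rho)&Fv\\v^\dag F^\dag&s\end{bmatrix}.
\]
If $V$ is minimal, this map is a channel exactly when $F=F_\nu:=(I_B\otimes\bra\nu)V$ for some $\nu\in E$ with $\|\nu\|\leq1$~\cite{Abb,CK}. We call such an $F$ an \emph{implementation} of $\C$. The implementation $F=0$ amounts to measuring whether the input is empty, and costs one ordinary call.

The \emph{coherence} of an implementation is $w(F)=\Tr(F^\dag F)/\dim A$. Let $J_E$ be the reduced state of $V\Omega$ on $E$. It has the same nonzero eigenvalues as $J$, and $w(F_\nu)=\bra\nu J_E\ket\nu$. The largest possible coherence is thus $\lambda(\C)$.

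\begin{defi}
The implementation $F_\nu$ is \emph{minimal} if $\|\nu\|=1$. It is \emph{$\delta$-optimal} if it is minimal and $w(F_\nu)\geq\lambda(\C)-\delta$.
\end{defi}

For a unitary channel $U(\cdot)U^\dag$, both notions give the implementations $e^{i\theta}U$.

\subsection{Clients and Simulators}

A \emph{$q$-client} $\Pc$ is a quantum circuit with a fixed initial state, a private memory, and $q$ holes placed in sequence. We write $\Pc(\mathcal O)$ for its final state when every hole is filled with the channel or isometry $\mathcal O$.

A \emph{classically controlled circuit} alternates known quantum instruments with ordinary calls to boxes. Whether to call a box, and which one, depends only on earlier classical outcomes. Its \emph{cost} is the maximum number of calls in a run. It may depend on the dimensions and on stated parameters, but not on the boxes.

A \emph{simulator} for $q$ requests is a classically controlled circuit that receives $q$ systems one at a time, and answers each before receiving the next. It has its own quantum memory but no access to that of the client. We write $\Pc(\mathrm{Sim}^{\C})$ for the client's final state. A statement about simulators that holds for all clients holds in particular for clients chosen after $\C$. It therefore covers unknown quantum inputs, entangled references and other boxes.

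Clients capture the language of~\cite{BPP}. Extend it by a statement \tb{call}, applied to a list of variables, with denotation $(\C\otimes\mathcal I,F\otimes I)$. A loop whose body contains \tb{call} is charged by unrolling it as many times as the desired accuracy requires. Other loops are free.

\begin{prop}\label{prop:compile}
Let $S$ be a well-formed program with $q$ occurrences of \tb{call}, none inside a loop. There is a circuit with $q$ holes, independent of $(\C,F)$, that implements the vacuum extension of $\llbracket S\rrbracket$ when the holes are filled with $\tilde\C^F$. Non-termination is represented by an abort flag.
\end{prop}
\begin{proof}
We use induction on $S$. A statement without \tb{call} denotes a known operation. For \tb{call} with spectator space $R$, embed $(A\otimes R)\oplus\Vac$ in $(A\oplus\Vac)\otimes R$ by sending $\vac$ to $\vac\otimes\ket0$, use one hole, and undo the embedding. Sequencing is composition. For \tb{meas}, measure with projectors $[0]\oplus[\vac]$ and $[1]$, run the selected circuit, and feed dummy inputs to the other.

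For \tb{qcase}, apply the isometry
\[
\ket0\psi\mapsto\psi\otimes\vac,\qquad\ket1\psi\mapsto\vac\otimes\psi,\qquad\vac\mapsto\vac\otimes\vac,
\]
run the two circuits on the two factors, and undo the isometry. If the branches have Kraus operators $K_i\oplus a_i$ and $L_j\oplus b_j$, the result has Kraus operators $([0]\otimes b_jK_i+[1]\otimes a_iL_j)\oplus a_ib_j$. These are the Kraus operators of the quantum case in~\cite{BPP}.
\end{proof}

\subsection{Two Known Results}

\begin{fact}[Parallel random dilation~\cite{Gir,Yos}]\label{fact:parallel}
Fix $A$, $B$, $E=\CC^r$ and $n$. There is a circuit with $n$ calls such that, for every channel $\C$ having a dilation $V:A\to B\otimes E$, it implements exactly
\[
\rho\longmapsto\E_W\,(WV)^{\otimes n}\rho\,\bigl((WV)^\dag\bigr)^{\otimes n},
\]
where $W$ is Haar distributed on the unitary group of $E$. When $A=\CC$, it turns $n$ copies of a state of rank at most $r$ into $n$ copies of one random purification with purifying space $\CC^r$~\cite{TWZ}.
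\end{fact}

We call one use of this circuit a \emph{batch}. Since Fact~\ref{fact:parallel} is an equality of channels, we may analyze each batch as if it drew a fresh hidden frame $W$.

\begin{fact}[Pure state estimation~\cite{Hay}]\label{fact:estimate}
There is a measurement on $m$ copies of an unknown unit vector $\chi\in\CC^D$ that returns a description of a unit vector $\hat\chi$ with $\E|\ip{\hat\chi}{\chi}|^2=(m+1)/(m+D)$.
\end{fact}

\section{Simulating the Environment}\label{sec:dilation}

\subsection{Main Result}

In the following theorem the client is known, so the simulating circuit may start many copies of it.

\begin{thm}[Sequential random dilation]\label{thm:dilation}
Let $E=\CC^r$, let $\Pc$ be a $q$-client whose holes go from $A$ to $B\otimes E$, and let $0<\eps\leq1$. There is a classically controlled circuit of cost
\[
O\!\left(\Bigl(\frac{qr}{\eps}\Bigr)^4\log^2\frac{2qr}{\eps}\right)
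\]
whose output, for every channel $\C$ having a dilation $V:A\to B\otimes E$, is within distance $\eps$ of $\E_W\Pc(WV)$, with $W$ Haar distributed. The implied constant is absolute.
\end{thm}

We first show how to compare two frames, then how to keep a frame for $q$ steps, and finally how to find probes.

\subsection{Aligning Frames}

\begin{lem}[Alignment]\label{lem:align}
For every space $X$ and every $m\geq1$ there is a measurement on $(X\otimes E)^{\otimes2m}$, whose outcome is a unitary $Z$ on $E$, with the following property. If $\beta\in X\otimes E$ is a unit vector and $\alpha=U\beta$ for some unitary $U$ on $E$, then on $\alpha^{\otimes m}\otimes\beta^{\otimes m}$,
\[
\E\min_\theta\|e^{i\theta}Z\beta-\alpha\|^2\leq64r^2/m.
\]
\end{lem}
\begin{proof}
Draw $k$ from the binomial distribution with parameters $m$ and $1/2$. Prepare the uniform superposition of the strings $s\in\{0,1\}^m$ of weight $k$. Take $m-k$ copies of $\alpha$ and $k$ copies of $\beta$, and permute them, controlled on $s$, so that position $i$ holds $\beta$ exactly when $s_i=1$. The result is the normalized weight-$k$ component of $\chi_0^{\otimes m}$, where
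\[
\chi_\theta=(\ket0\alpha+e^{i\theta}\ket1\beta)/\sqrt2.
\]
After forgetting $k$, the state is $\E_\theta[\chi_\theta]^{\otimes m}$ with $\theta$ uniform. We condition on $\theta$.

Discard the systems $X$. This leaves $m$ copies of a state $\tau$ on $\CC^2\otimes E$. Its rank is at most $r$, because $\chi_\theta$ is obtained from $\beta$ by an isometry from $E$ to $\CC^2\otimes E$. Fact~\ref{fact:parallel} gives $m$ copies of a purification $\chi$ of $\tau$, in dimension $2r^2$. Estimate it with Fact~\ref{fact:estimate}, and put $e=\min_\varphi\|e^{i\varphi}\hat\chi-\chi\|$. Then
\[
\E e^2\leq2\,\E\bigl(1-|\ip{\hat\chi}{\chi}|^2\bigr)\leq4r^2/m.
\]

For a unitary $Z$ on $E$, the operator $D_Z=\sqrt2\,(\bra1\otimes Z-\bra0\otimes I)$ has norm $2$. Since $\chi$ and $\chi_\theta$ both purify $\tau$,
\[
\|D_Z\chi\|=\|D_Z\chi_\theta\|=\|e^{i\theta}Z\beta-\alpha\|.
\]
This vanishes for $Z_*=e^{-i\theta}U$. Output a unitary $Z$ minimizing $\|D_Z\hat\chi\|$. Then
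\[
\|D_Z\chi\|\leq\|D_Z\hat\chi\|+2e\leq\|D_{Z_*}\hat\chi\|+2e\leq4e,
\]
which proves the bound.
\end{proof}

For a state $\rho$ on $A$, let $\rho^c=\Tr_BV\rho V^\dag$ be the state it produces on $E$.

\begin{defi}[Round]
A \emph{round} consumes $2qm$ copies of a state $\sigma$ on $A$, the probe, and serves any number of copies of a client. A copy may be stopped before any of its calls.
\begin{enumerate}
\item Turn the probes into $2qm$ copies of a purification $\phi\in A\otimes A$, by Fact~\ref{fact:parallel}.
\item Send $qm$ of them through one batch, with frame $G$. Store the outputs $\alpha=GV\phi$.
\item For $t=1,\dots,q$, form a batch from $m$ fresh copies of $\phi$ and the $t$-th query of every running client. Let $W_t$ be its frame. Apply Lemma~\ref{lem:align} to the $m$ outputs $\beta=W_tV\phi$ and $m$ stored copies of $\alpha$, obtaining $Z_t$. Apply $Z_t$ to the environment part of each client's answer.
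\end{enumerate}
\end{defi}

The $t$-th call of every running client is answered by $G_tV$, where $G_t=e^{i\theta_t}Z_tW_t$. The phase has no effect, and we choose it to minimize $\|(G_t-G)V\phi\|$. We call $\phi,G,G_1,\dots,G_q$ the \emph{hidden variables} of the round. Their law does not depend on the number of running clients. The frame $G$ is Haar distributed, and given $(\phi,G)$ the $G_t$ are independent and identically distributed. Given all hidden variables, the copies of the client evolve independently. Let $\rho_t$ be the state of the query register of one copy before its $t$-th call. It is a function of $G_1,\dots,G_{t-1}$.

\begin{lem}\label{lem:round}
Put
\[
H=\E\bigl[(G_1-G)^\dag(G_1-G)\mid\phi,G\bigr],\qquad
e_t=\Bigl(\Tr\bigl[(G_t-G)^\dag(G_t-G)\rho_t^c\bigr]\Bigr)^{1/2}.
\]
\begin{enumerate}
\item $0\leq H\leq4I$ and $\Tr(H\sigma^c)\leq64r^2/m$.
\item $\E[e_t^2\mid\phi,G,G_1,\dots,G_{t-1}]=\Tr(H\rho_t^c)$.
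\item Given the hidden variables, a client that runs to the end is within distance $\sum_te_t$ of $\Pc(GV)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\|G_1-G\|\leq2$ and $\Tr(H\sigma^c)=\E[\|(G_1-G)V\phi\|^2\mid\phi,G]$, so the first claim follows from Lemma~\ref{lem:align}. The second follows from the conditional independence of the $G_t$. For the third, let hybrid $t$ use $G_1,\dots,G_t$ for the first $t$ calls and $G$ afterwards. Hybrids $t-1$ and $t$ agree before call $t$. If $\psi$ purifies their common state, their distance after that call is at most $\|(G_t-G)V\psi\|=e_t$. From then on they apply the same channels.
\end{proof}

If a good probe is known in advance, one round suffices.

\begin{cor}\label{cor:probe}
Let $\sigma$ be a known state and $\kappa\geq1$. There is a simulator of cost $O(\kappa q^3r^2/\eps^2)$ such that $\Pc(\mathrm{Sim}^{\C})$ is within $\eps$ of $\E_W\Pc(WV)$ for every $q$-client $\Pc$, provided that $\rho^c\leq\kappa\sigma^c$ for all states $\rho$. This condition always holds with $\sigma$ maximally mixed and $\kappa=\dim A$.
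\end{cor}
\begin{proof}
Run one round with one client and $m=\lceil64\kappa q^2r^2/\eps^2\rceil$. The cost is $2qm+q$, and $\E e_t^2\leq\kappa\,\E\Tr(H\sigma^c)\leq\eps^2/q^2$. The last assertion follows from $\rho\leq I$.
\end{proof}

\begin{exa}
Take $\sigma$ maximally mixed. For a uniform mixture of $r$ unitaries that are orthogonal in the Hilbert--Schmidt inner product, $\sigma^c=I/r$, so $\kappa=r$ suffices. For the channel with Kraus operators $[z]$ and $I-[z]$, where $z$ is an unknown basis vector, one needs $\kappa=\dim A$. A program may nevertheless learn such a $z$ during its run. The next argument handles this situation.
\end{exa}

\subsection{Finding the Probes}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
Put $\eta=\eps^2/(32q^2r)$. Choose integers $L$ and $m$ with
\[
r\log_2(1+L/\eta)\leq\eps L/2,\qquad
L=O\Bigl(\frac r\eps\log\frac{2qr}\eps\Bigr),\qquad
m=\lceil512Lq^2r^2/\eps^2\rceil.
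\]

\emph{The circuit.} We run $L$ rounds. Before starting, draw an independent uniform \emph{ticket} $(j,t)\in\{1,\dots,L\}\times\{1,\dots,q\}$ for each of the $2qm$ probes of each round $\ell$. If $j\geq\ell$, that probe is a fixed state $\ket0$. If $j<\ell$, start a separate copy of $\Pc$ in round $j$, stop it before its $t$-th call, and keep its query register as the probe. The rest of that copy is discarded. Also draw an independent uniform $\ell_*\in\{1,\dots,L\}$, run one further copy of $\Pc$ to the end in round $\ell_*$, and output its final state.

A probe takes at most $q-1$ calls to prepare and one call to use. The cost is at most $2q^2mL+q=O(q^4r^2L^2/\eps^2)$, as required.

\emph{The state of the probes.} Write $\rho_{\ell,t}$, $e_{\ell,t}$ and $H_\ell$ for the quantities of round $\ell$, and set $\bar\rho_\ell=\frac1q\sum_t\rho_{\ell,t}$. The index $\ell_*$ and the tickets for probes of rounds $\ell,\dots,L$ affect earlier rounds only through the number of running clients. By induction on $\ell$, they are independent of the hidden variables of those earlier rounds. Condition on these hidden variables and average over the tickets for round $\ell$, which are never used again. The probes of round $\ell$ are then uncorrelated with the other stored systems, and they are independent copies of
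\[
\sigma_\ell=\frac1L\Bigl(\sum_{j<\ell}\bar\rho_j+(L-\ell+1)[0]\Bigr).
\]
Hence Lemma~\ref{lem:round} applies to each round, conditionally on the earlier ones. Define
\[
\Gamma_\ell=\eta I_E+\sum_{j<\ell}\bar\rho_j^{\,c}.
\]
Since $\Gamma_\ell\leq\eta I+L\sigma_\ell^c$, we get
\begin{equation}\label{eq:calibrated}
\Tr(H_\ell\Gamma_\ell)\leq4\eta r+64Lr^2/m\leq\eps^2/(4q^2).
\end{equation}

\emph{Most rounds are covered.} Call round $\ell$ \emph{covered} if $\bar\rho_\ell^{\,c}\leq\Gamma_\ell$. If it is not, the positive operator $\Gamma_\ell^{-1/2}\bar\rho_\ell^{\,c}\,\Gamma_\ell^{-1/2}$ has an eigenvalue above $1$, so $\det\Gamma_{\ell+1}>2\det\Gamma_\ell$. The determinant never decreases, starts at $\eta^r$, and ends at most at $(\eta+L)^r$. In every run, the number of uncovered rounds is therefore at most $r\log_2(1+L/\eta)\leq\eps L/2$.

\emph{Covered rounds are accurate.} Fix $\ell$. Let $c_t$ be $1$ if $\sum_{s\leq t}\rho_{\ell,s}^c\leq q\Gamma_\ell$, and $0$ otherwise. Then $c_t$ is determined before the $t$-th frame $G_t$ of the round is drawn. The sequence $c_t$ is non-increasing, so $\sum_tc_t\rho_{\ell,t}^c\leq q\Gamma_\ell$ always holds. In a covered round all the $c_t$ equal $1$. By Cauchy--Schwarz, Lemma~\ref{lem:round} and~\eqref{eq:calibrated},
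\[
\E\Bigl[\mathbf 1_{\text{covered}}\sum_te_{\ell,t}\Bigr]
\leq\Bigl(q\sum_t\E\,c_te_{\ell,t}^2\Bigr)^{1/2}
=\Bigl(q\,\E\Tr\bigl(H_\ell\textstyle\sum_tc_t\rho_{\ell,t}^c\bigr)\Bigr)^{1/2}
\leq\dfrac\eps2.
\]

Let $G$ be the frame drawn in step 2 of round $\ell_*$. Since $\ell_*$ is independent of the hidden variables, $G$ is Haar distributed, and round $\ell_*$ is uncovered with probability at most $\eps/2$. The expected distance between the conditional output and $\Pc(GV)$ is thus at most $\eps$. Convexity of the distance finishes the proof.
\end{proof}

The same proof applies if the client starts from an unknown state, as long as the circuit is given $2qmL+1$ copies of that state.

\subsection{Application to the Control of Order}

The switch of two channels on $\CC^d$, with Kraus operators $K_i$ and $L_j$, is the channel with Kraus operators
\begin{equation}\label{eq:switch}
[0]\otimes L_jK_i+[1]\otimes K_iL_j.
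\end{equation}
Any dilations $V_1,V_2$ of the two channels implement it with the three calls $V_1,V_2,V_1$~\cite{switch,Yos}. The control decides which call to $V_1$ receives the target, and the other call receives $\ket0$. Controlled swaps put the idle output $V_1\ket0$, and the environment of the real call, in the same registers in both branches. Discarding the idle output and the environments gives~\eqref{eq:switch}.

The same bookkeeping implements an $N$-slot circuit with quantum control of causal order (QC-QC)~\cite{Wechs} with $N^2$ calls to dilations. In such a circuit, a control register holds the current slot and the set of slots already used. At each of the $N$ steps, call the dilations of all slots, with $\ket0$ as input to all but the current one. Move the environment of the current slot to a register reserved for that slot, and push each idle output on a stack reserved for its slot. The state of the stacks depends only on the step and the set of used slots. At the end it is the same in all branches.

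\begin{cor}\label{cor:order}
Suppose that a decision problem about boxes of Kraus rank at most $r$ is solved with bounded error by a circuit built from switches or other QC-QCs, with $q$ slots in total. Then a classically controlled circuit solves it with bounded error at cost $\poly(q,r)$.
\end{cor}
\begin{proof}
Combine the at most $q$ boxes into one channel, which measures a selector and applies the selected box. Its Kraus rank is at most $qr$. Fixing the selector in any of its dilations gives a dilation of the selected box. The construction above yields a client with at most $q^2$ holes that is correct for every dilation. Apply Theorem~\ref{thm:dilation} with a small constant $\eps$.
\end{proof}

\section{Eliminating the Quantum Case}\label{sec:qcase}

\subsection{Main Result}

For \tb{qcase} we need neither a bound on the Kraus rank nor the ability to restart the client.

\begin{thm}[Elimination of \tb{qcase}]\label{thm:qcase}
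Fix $A$, $B$, $q$ and $\eps,\delta\in(0,1]$.
\begin{enumerate}
\item There is a simulator of cost $\poly(q,1/\eps,1/\delta)$ with the following property. For every channel $\C$ from $A$ to $B$, there is a distribution of $\delta$-optimal implementations $F$ such that every $q$-client $\Pc$ satisfies
\begin{equation}\label{eq:sim}
\dist\bigl(\Pc(\mathrm{Sim}^{\C}),\ \E_F\,\Pc(\tilde\C^F)\bigr)\leq\eps.
\end{equation}
\item For channels of Kraus rank at most $r$, there is a simulator of cost $O(q^2r^3/\eps)$ that satisfies~\eqref{eq:sim} with a distribution of minimal implementations.
\end{enumerate}
Neither cost depends on $A$ or $B$.
\end{thm}

With Proposition~\ref{prop:compile}, this answers the question of~\cite{BPP} as follows.

\begin{cor}
Suppose that a program with \tb{qcase} makes $q$ calls and succeeds at a task concerning $\C$ with probability at least $s$, for every $\delta$-optimal implementation of $\C$. Then a classically controlled circuit of cost $\poly(q,1/\eps,1/\delta)$ succeeds with probability at least $s-\eps$. The task may have quantum inputs and outputs.
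\end{cor}

\subsection{Hiding a Call}

Let $V$ now be a minimal dilation. Put $X=B\otimes A$ and $\Phi=V\Omega\in X\otimes E$, so that $\Phi$ purifies $J$.

\begin{lem}\label{lem:hide}
For all $q$ and $M$ there is a simulator of cost $qM$, which also consumes $q(M+1)$ copies of an unknown unit vector $x\in X$, with the following property. Suppose that $p=\bra xJ\ket x>0$ and $\zeta=3/(p\sqrt M)\leq1$. Then~\eqref{eq:sim} holds with error $q\zeta^2/2$, for a distribution of minimal implementations of coherence at least $p-\zeta$.
\end{lem}
\begin{proof}
Define the unit vector $\nu\in E$ by $(\bra x\otimes I)\Phi=\sqrt p\,\nu$. The Schmidt decomposition of $\Phi$ gives $w(F_\nu)=\bra xJ^2\ket x/p\geq p$.

\emph{One request.} We use $M$ calls, $M$ slots of type $X$, a pointer $\CC^M$, and a reservoir holding $x^{\otimes M}$. Let $Q_j$ project onto the symmetric subspace of slot $j$ and the reservoir. Put
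\[
\Lambda=\sum_{j=1}^M\ket j\otimes Q_j,\qquad N=\Lambda^\dag\Lambda=\sum_jQ_j.
\]
By the polar decomposition there is an isometry $U$ with $\Lambda=U\sqrt N$. It depends on neither $x$ nor $\C$. The simulator acts as follows, coherently on the two summands of the request.
\begin{itemize}
\item On $\Vac$, it sends half of $\Omega$ into each call, so that each slot holds a Choi state. It then applies $U$ and answers $\vac$.
\item On $A$, it puts the pointer in uniform superposition. When the pointer is $j$, it sends the request into call $j$ and half of $\Omega$ into every other call. It answers with the output of call $j$ and fills slot $j$ with $x$.
\end{itemize}
Everything but the answer is discarded. Only the routing is controlled, and all $M$ calls are ordinary calls. For now, regard the filling as an isometry that creates the vector $x$.

Put $\Psi=\Phi^{\otimes M}\otimes x^{\otimes M}$, and define an isometry $S$ on $E$ by
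\[
Se=\frac1{\sqrt M}\sum_j\ket j\otimes\Phi^{\otimes(j-1)}\otimes(x\otimes e)\otimes\Phi^{\otimes(M-j)}\otimes x^{\otimes M}.
\]
With the environments included, the procedure maps $\psi\in A$ to $(I_B\otimes S)V\psi$, and $\vac$ to $\vac\otimes U\Psi$. It therefore implements exactly $\tilde\C^{F_u}$, where $u=S^\dag U\Psi\in E$.

\emph{The vector $u$ is close to $\nu$.} Let $P_j$ be the projector $[x]$ on slot $j$, and let $\mu=pM$. For $y\perp x$, the symmetric projection of $y\otimes x^{\otimes M}$ has norm $\|y\|/\sqrt{M+1}$. Hence $\|(Q_j-P_j)\Psi\|\leq M^{-1/2}$. As $\sum_j\ket j\otimes P_j\Psi=\sqrt\mu\,S\nu$, we obtain
\[
\|\mu^{-1/2}\Lambda\Psi-S\nu\|\leq\mu^{-1/2}.
\]
In the state $\Psi$, the observable $\sum_jP_j$ is binomial with mean $\mu$ and variance at most $\mu$. Thus $\|(N-\mu)\Psi\|\leq\sqrt\mu+\sqrt M$. Since $|1-\sqrt y|\leq|1-y|$ for $y\geq0$,
\[
\|U\Psi-\mu^{-1/2}\Lambda\Psi\|=\bigl\|\bigl(1-\sqrt{N/\mu}\bigr)\Psi\bigr\|\leq(\sqrt\mu+\sqrt M)/\mu.
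\]
Adding the two estimates gives $\|U\Psi-S\nu\|\leq\zeta$. Both vectors have norm one, so
\[
\|u\|\geq\operatorname{Re}\ip\nu u=\operatorname{Re}\ip{S\nu}{U\Psi}\geq1-\zeta^2/2.
\]
As $\|u\|\leq1$, the unit vector $\hat u=u/\|u\|$ satisfies $\|\hat u-\nu\|\leq\zeta$, and so $w(F_{\hat u})\geq p-\zeta$. Moreover,
\[
\tilde\C^{F_u}=\|u\|\,\tilde\C^{F_{\hat u}}+(1-\|u\|)\,\tilde\C^0.
\]
Replacing $F_u$ by $F_{\hat u}$ in $q$ holes therefore changes the output by at most $q\zeta^2/2$.

\emph{The filling step.} Keep $q$ spare copies of $x$ and a counter, initially $0$. On the summand $A$, increment the counter and move the corresponding spare copy into slot $j$. Purify the whole interaction. In the idealized procedure, let $\Xi_k$ be the contribution to the final vector of the branches with exactly $k$ fillings. The actual final vector is $\sum_k\Xi_k\otimes s_k$, where the states $s_k$ of the counter and spare registers are orthonormal. Discarding these leaves
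\[
\sum_k[\Xi_k]=\E_\theta\Bigl[\sum_ke^{ik\theta}\Xi_k\Bigr].
\]
The right side is the idealized procedure with filling vector $e^{i\theta}x$, for one uniform $\theta$ shared by all requests. That procedure implements $e^{i\theta}F_u$. The lemma follows with the distribution of $e^{i\theta}F_{\hat u}$.
\end{proof}

\subsection{Preparing the Reservoir}

\begin{lem}\label{lem:pure}
From $rK$ copies of a state $\tau$ of rank at most $r$, one can prepare $\E_x[x]^{\otimes K}$, where $x$ is a random unit vector in the support of $\tau$. Moreover, $\bra x\tau\ket x\geq1/(2r)$ except with probability at most $4r/K$.
\end{lem}
\begin{proof}
Use Fact~\ref{fact:parallel} to get $rK$ copies of a purification $\sum_{i=1}^r\sqrt{\pi_i}\,x_i\otimes\ket i$, with unit vectors $x_i$. Measure each purifying register. Some outcome $i$ occurs at least $K$ times, and we keep $K$ of the corresponding systems. Since $\tau=\sum_i\pi_i[x_i]$, we have $\bra{x_i}\tau\ket{x_i}\geq\pi_i$. By Chebyshev's inequality, an outcome with $\pi_i<1/(2r)$ occurs at least $K$ times with probability at most $4r\pi_i/K$. Summing over $i$ gives the claim.
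\end{proof}

Without a bound on the rank, we first filter out the small eigenvalues of $J$.

\begin{lem}\label{lem:filter}
Let $f:\mathbb R\to\mathbb R$ be $c$-Lipschitz, and put $g(y)=\cos f(y)\ket0+\sin f(y)\ket1$. Using $n+1$ copies of $J$, one can prepare $g(J)Jg(J)^\dag$ up to distance $c/\sqrt n$.
\end{lem}
\begin{proof}
Number the copies from $0$ to $n$, put $Y=\frac1n\sum_{k=1}^n\mathrm{SWAP}_{0k}$, and apply the known isometry $g(Y)$. Keep copy $0$ and the new qubit.

For the analysis, purify the copies by $\Theta=\Phi^{\otimes(n+1)}$, and let $J$ and $J_E$ act on copy $0$. The vector $J\Theta$ is the orthogonal projection of $\mathrm{SWAP}_{0k}\Theta$ onto the subspace in which copy $k$ equals $\Phi$. For $l\neq k$, the vector $(\mathrm{SWAP}_{0l}-J)\Theta$ lies in that subspace. The $n$ vectors $(\mathrm{SWAP}_{0k}-J)\Theta$ are therefore orthogonal and have norm at most $1$. Since $J\Theta=J_E\Theta$, we get $\|(Y-J_E)\Theta\|\leq n^{-1/2}$.

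The operators $Y$ and $J_E$ commute. In a common eigenbasis, the Lipschitz bound gives $\|(g(Y)-g(J_E))\Theta\|\leq c/\sqrt n$. Finally, $g(J_E)\Theta=g(J)\Theta$.
\end{proof}

The last lemma handles the case in which nothing passes the filter.

\begin{lem}\label{lem:large}
Let $\C$ have Kraus rank $r$, and let $\nu$ be a uniformly random unit vector in $E$. Every $q$-client satisfies $\E_\nu\dist(\Pc(\tilde\C^{F_\nu}),\Pc(\tilde\C^0))\leq q/(2\sqrt r)$.
\end{lem}
\begin{proof}
Consider the hybrids that use $\tilde\C^0$ for an initial segment of the calls and $\tilde\C^{F_\nu}$ afterwards. Two consecutive hybrids differ in one call. Before that call they share a purified state $\psi_1+\vac\otimes\psi_0$, independent of $\nu$, where $\psi_1$ lies in the summand $A$. After it their distance is $\|F_\nu\psi_1\|\,\|\psi_0\|$. Now use $\E\|F_\nu\psi_1\|^2=\|\psi_1\|^2/r$ and $\|\psi_1\|\,\|\psi_0\|\leq1/2$.
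\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qcase}]
In both parts, the reservoir is prepared before the first request, so the law of $x$ does not depend on the client. On the failure events below we let $F$ be any implementation of maximal coherence, and charge the probability of the event to the error.

For the second part, take $M=\lceil36qr^2/\eps\rceil$ and $K=q(M+1)$. Apply Lemma~\ref{lem:pure} to $J$, then Lemma~\ref{lem:hide}. When $p\geq1/(2r)$ we have $\zeta^2\leq\eps/q$. The error is at most $\eps/2+4r/K\leq\eps$, and the cost is $rK+qM=O(q^2r^3/\eps)$.

For the first part, put
\[
\gamma=1/\lceil\max(3/\delta,\,2q^2/\eps^2)\rceil,\qquad M=9/\gamma^4,\qquad K=q(M+1).
\]
For $i=2,\dots,1/\gamma$, let $f_i$ equal $0$ up to $(i-1)\gamma$, equal $\pi/2$ from $i\gamma$ on, and be affine in between. For each $i$, run the filter of Lemma~\ref{lem:filter} $K/\gamma^2$ times, and measure the new qubit each time. Outcome $1$ is a \emph{pass}. Choose $n$ so that the errors of all runs sum to at most $\eps/4$. This $n$ is polynomial in $q$, $1/\eps$ and $1/\delta$. We may now treat the filters as exact.

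Say that $i$ \emph{qualifies} if it has at least $K/\gamma$ passes. The systems that pass for $i$ are independent copies of a state supported on the eigenvalues of $J$ above $(i-1)\gamma$. This state has rank at most $1/\gamma$. If some $i$ qualifies, take the largest, apply Lemma~\ref{lem:pure} with $r=1/\gamma$, and run the simulator of Lemma~\ref{lem:hide}. If none qualifies, answer every request with $\tilde\C^0$. The cost is polynomial.

Write $\lambda=\lambda(\C)$. If $\lambda\geq2\gamma$, a run for $i=\lfloor\lambda/\gamma\rfloor$ passes with probability at least $2\gamma$. By Chebyshev's inequality this $i$ qualifies, except with probability at most $2\gamma/K\leq\eps/4$. Outside this failure event there are two cases.

If some $i$ qualifies, the support of $x$ gives $p\geq(i-1)\gamma\geq\max(\gamma,\lambda-2\gamma)$ for the largest one. Then $\zeta\leq\gamma$. Lemma~\ref{lem:hide} gives error at most $q\gamma^2/2\leq\eps/2$ and coherence at least $\lambda-3\gamma\geq\lambda-\delta$.

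If none qualifies, then $\lambda<2\gamma$. Every minimal implementation is then $\delta$-optimal, and the Kraus rank exceeds $1/(2\gamma)$. Lemma~\ref{lem:large} gives error at most $q\sqrt{2\gamma}/2\leq\eps/2$.

The total error is at most $\eps/4+\eps/4+\eps/2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Quantum Case}

At Kraus rank one, $q$ controlled calls can be replaced by $q$ ordinary calls~\cite{TW,Goldin}. One leaked qubit makes the cost quadratic.

\begin{thm}\label{thm:quadratic}
For every $q$ there are spaces $A,B$ for which every simulator as in Theorem~\ref{thm:qcase}(2), with $r=2$ and $\eps=10^{-4}$, has cost $\Omega(q^2)$.
\end{thm}

The client will send $k$ secret inputs either early or late, in superposition. To answer them early, a simulator must bias the environment by $\Omega(k)$. Hiding this bias among unbiased calls takes $\Omega(k^2)$ of them.

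\begin{proof}
Let $k\geq10$ and $h=\lceil k/10\rceil$. We construct a client with $O(k)$ requests that defeats every simulator of cost $T\leq h^2/100$. This implies the theorem.

\emph{The channels.} Let $\mathcal N$ be a sufficiently fine finite set of unit vectors in $E=\CC^2$, and take $n$ with $2h^2/\sqrt n\leq1$. The space $A$ has a basis consisting of $\star$ and the triples $(a,i,z)$ with $a\in\mathcal N$, $1\leq i\leq k$ and $1\leq z\leq n$. Choose independent uniform values $z_{a,i}$ and bits $b_i$. The vectors $(a,i,z_{a,i})$ are the \emph{keys}. With $B=A\otimes\CC^2$, define
\[
V\ket y=\begin{cases}
\ket y\ket{b_i}\otimes a&\text{if }y=(a,i,z_{a,i}),\\
\ket y\otimes(\ket0\ket0+\ket1\ket1)/\sqrt2&\text{if $y$ is not a key.}
\end{cases}
\]
This is a minimal dilation of a channel of Kraus rank two.

\emph{The client.} The client knows the keys and the bits. In phase 0 it repeatedly sends $(\ket\star+\vac)/\sqrt2$. Since $F_\nu\ket\star=\ket\star\otimes\bar\nu/\sqrt2$, each real coordinate of $\nu$ is a constant multiple of the mean of a bounded observable on the answer. With $O(k)$ requests, the client thus finds $a\in\mathcal N$ with $\E\|a-\nu\|^2\leq\eps/k$, for every unit vector $\nu$.

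It then prepares a private qubit $c$ in the state $\ket+$. Phases 1 and 2 have $k$ requests each. If $c=0$, it sends the keys $(a,i,z_{a,i})$, $1\leq i\leq k$, in phase 1, and $\vac$ throughout phase 2. If $c=1$, it sends $\vac$ in phase 1 and these keys in phase 2. For each $c$ the correct answers form a basis vector $y_c$. The client tests for $(\ket0y_0+\ket1y_1)/\sqrt2$.

With implementation $F_\nu$, the test accepts with probability $\E(1+|\ip a\nu|^{2k})/2\geq1-\eps$. A correct simulator is therefore accepted with probability at least $1-2\eps$.

\emph{What the environment records.} Measure the environment of each call that the simulator makes in phase 1, with value $+1$ on $a$ and $-1$ on its orthogonal complement. This does not affect the test. Let $\mathsf H$ be the event that a partial sum of these values reaches $h$, and put $p_c=\Pr[\mathsf H\mid c]$.

The acceptance bound forces the observable $\ket{0,y_0}\bra{1,y_1}+\ket{1,y_1}\bra{0,y_0}$ to have mean at least $1-4\eps$. It commutes with the measurement of $\mathsf H$, so by Cauchy--Schwarz its mean is at most $\sqrt{p_0p_1}+\sqrt{(1-p_0)(1-p_1)}$. It follows that $|p_0-p_1|\leq\sqrt{8\eps}<0.03$. Also, given $c=0$, the answers are wrong with probability at most $4\eps$.

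\emph{Removing unrevealed keys.} Fix $c$ and stop after phase 1. Modify the box so that it treats all inputs as non-keys, except that for $c=0$ the $k$ keys labelled $a$ remain active in phase 1. Up to any given call, the modified run is independent of the keys disabled in that call. Their expected weight in its input is at most $1/n$. By the hybrid argument, the modification changes all probabilities by at most $2T/\sqrt n\leq0.01$.

In the modified run, the conditional mean of each measured value equals the weight of the input on the active keys. Indeed, $V$ keeps $y$ in its output, and a non-key gives a maximally mixed environment. For $c=1$ the partial sums are thus a martingale, and Kolmogorov's inequality bounds the probability of $\mathsf H$ by $T/h^2\leq0.01$.

Now abort the modified run for $c=0$ as soon as $\mathsf H$ occurs. By the preceding bounds, it returns all of $b$ correctly with probability at least $0.9$. Let $\omega_i(b)$ be the expected total weight of its inputs on the $i$-th active key, given $b$. The expected final partial sum is $\sum_i\omega_i(b)$, so
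\begin{equation}\label{eq:weight}
\sum_i\omega_i(b)\leq h.
\end{equation}

\emph{Each bit needs constant weight.} Purify this aborted run, including the choice of the keys. Let $\psi_b$ be its final vector and $f_b$ its failure probability. If $b'$ differs from $b$ only in bit $i$, the modified isometries of phase 1 satisfy $V_b^\dag V_{b'}=I-\Pi_i$, where $\Pi_i$ projects onto the $i$-th active key. Summing the changes of the inner product over the calls gives
\[
\tfrac12\bigl(\omega_i(b)+\omega_i(b')\bigr)\geq1-|\ip{\psi_b}{\psi_{b'}}|\geq1-\sqrt{f_b}-\sqrt{f_{b'}}.
\]
Averaging over $b$ yields $\E\,\omega_i\geq1-2\sqrt{0.1}>1/3$ for every $i$. Since $k/3>h$, this contradicts~\eqref{eq:weight}.
\end{proof}

\subsection{The Quantum Switch}

Here the error is half the diamond norm, so the target is a single copy of an unknown state.

\begin{thm}\label{thm:switch}
Fix $r\geq2$ and $0<\eps<1/2$. The least cost of a classically controlled circuit that implements the switch within $\eps$, for all pairs of channels on $\CC^d$ of Kraus rank at most $r$, is $\Theta(d)$.
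\end{thm}
\begin{proof}
For the upper bound, combine the two boxes into one channel with input dimension $2d$ and Kraus rank at most $2r$. Apply Corollary~\ref{cor:probe} to the three-call circuit for~\eqref{eq:switch}. The cost is $O(dr^2/\eps^2)$.

For the lower bound, let $n=\lfloor d/6\rfloor$. Choose $z_1,\dots,z_6$ independently and uniformly from six disjoint sets of $n$ basis vectors. Put
\[
K_1=\ket{z_2}\bra{z_1}+\ket{z_6}\bra{z_5},\qquad L_1=\ket{z_3}\bra{z_2}+\ket{z_5}\bra{z_4},
\]
and $K_0=I-K_1^\dag K_1$, $L_0=I-L_1^\dag L_1$. With a reference copy of the control qubit, the switch maps
\[
(\ket{00}\ket{z_1}+\ket{11}\ket{z_4})/\sqrt2\quad\text{to}\quad(\ket{00}\ket{z_3}+\ket{11}\ket{z_6})/\sqrt2.
\]
Purify a circuit of cost $T$, recording the Kraus index of each call. Let $R\in\{K,L,\text{none}\}$ say which box first produces the index $1$.

Consider the input $\ket0\ket{z_1}$. Let $u_t$ be the unnormalized vector after $t$ calls that all have index $0$. We can write $u_t=(I-\Pi_t)D_tu_{t-1}$. Here $D_t$ is the circuit's known isometry, followed by $I-[z_1]$ if the first box is called. The projector $\Pi_t$ is $[z_5]$, $[z_2]+[z_4]$ or $0$, according as the first box, the second box or no box is called. These choices are controlled by the circuit's classical record.

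Define $v_0=u_0$ and $v_t=D_tv_{t-1}$. These vectors depend only on $z_1$, so $s=\sum_t\|\Pi_tv_t\|^2$ has mean at most $2T/n$. Put $\Delta_t=u_t-v_t$. Then $\Delta_t=(I-\Pi_t)D_t\Delta_{t-1}-\Pi_tv_t$ is an orthogonal sum, and $D_t$ is a contraction. Hence
\[
\|\Delta_t\|^2\leq\|\Delta_{t-1}\|^2-\|\Pi_tD_t\Delta_{t-1}\|^2+\|\Pi_tv_t\|^2.
\]
Summing gives $\|\Delta_T\|^2+\sum_t\|\Pi_tD_t\Delta_{t-1}\|^2\leq s$. Consequently, on average over the $z_i$,
\[
\Pr[R=L]\leq\E\sum_t\|\Pi_tD_tu_{t-1}\|^2\leq4\,\E s\leq8T/n.
\]
Since $v_T$ is independent of $z_3$, we also have
\[
\Pr[R=\text{none and the output target is }z_3]\leq2/n+2\,\E\|\Delta_T\|^2\leq(2+4T)/n.
\]
By symmetry, $\Pr[R=K]\leq8T/n$ on the input $\ket1\ket{z_4}$.

Let $\Psi_0$ and $\Psi_1$ be the final vectors for these two inputs, and put $\xi=\bra{\Psi_0}\bigl(\ket{0,z_3}\bra{1,z_6}\bigr)\ket{\Psi_1}$. On the superposed input, the output passes the test for the correct state with probability at most $(1+|\xi|)/2$. The operator in $\xi$ commutes with the measurement of $R$. Splitting over the three values of $R$ and using the three bounds above gives
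\[
\E|\xi|\leq2\sqrt{8T/n}+\sqrt{(2+4T)/n}.
\]
Error at most $\eps$ requires $|\xi|\geq1-2\eps$ for every choice of the $z_i$. Hence $T=\Omega(d)$.
\end{proof}

\begin{cor}\label{cor:express}
Fix $\eps<1/2$ and $\delta>0$. A program with \tb{qcase} that implements the switch within $\eps$, for all pairs of channels on $\CC^d$ of Kraus rank at most two and all their $\delta$-optimal implementations, makes $d^{\Omega(1)}$ calls. If it works for all minimal implementations, it makes $\Omega(\sqrt d)$ calls.
\end{cor}
\begin{proof}
Apply the appropriate part of Theorem~\ref{thm:qcase} to each box in turn, with error $(1/2-\eps)/4$, treating the other box as part of the client. The resulting classically controlled circuit implements the switch with a constant error below $1/2$. Theorem~\ref{thm:switch} applies to it.
\end{proof}

\section{Interpretation and Design Choices}\label{sec:design}

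A comparison between \tb{qcase} and ordinary calls must say which implementation the program receives. If $F$ may be chosen in the program's favour, it can encode the answer to any problem, for instance in its sign. If $F$ is arbitrary, it may be $0$, and then control is plainly useless. Theorem~\ref{thm:qcase} lets the program assume almost the best coherence that the channel allows.

The tolerance $\delta$ cannot be removed. For small $\delta$, consider a box with trivial input that outputs a random bit, one of whose values has probability $\frac12+10\delta$. Finding the likelier value takes $\Omega(1/\delta^2)$ ordinary calls. In a $\delta$-optimal implementation, however, $\nu$ has weight at least $19/20$ on that value, and a constant number of controlled calls reveals it. In this example the choice of implementation has already solved the problem.

The restrictions in Theorem~\ref{thm:dilation} are also needed. Goldin~\cite{Goldin} gives channels on $\CC^D$, hence of Kraus rank at most $D^2$, and a decision problem that takes two calls to any dilation but $\Omega(D^{1/3})$ calls to the channel. The cost must therefore grow at least as $r^{1/6}$. By Theorem~\ref{thm:switch}, no dimension-free bound is possible for a client holding a single copy of an unknown state. Thus the switch is hard to simulate for two separate reasons: a large environment, and an input that cannot be prepared again. Only the first can affect a decision problem about the boxes alone.

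Throughout, boxes are trace preserving, so that dummy calls terminate. We count calls only and have not analyzed the number of known gates.

\section{Conclusion}\label{sec:ccl}

For decision problems on channels of polynomial Kraus rank, ordinary calls, quantum control of order and access to a random dilation are polynomially equivalent. The quantum case is weaker still. For programs that tolerate nearly optimal implementations, it can be removed with polynomial overhead at every Kraus rank and in every context.

The optimal exponents in Theorem~\ref{thm:dilation} remain open. In particular, we do not know whether $O(q^2)$ calls suffice at bounded Kraus rank. The polynomial in Theorem~\ref{thm:qcase}(1) is large, and the true cost of eliminating \tb{qcase} at unbounded rank is also unknown.

\end{document}
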